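# Irreducible anisotropy of the exchange interaction of localized electrons in semiconductor structures

Claude

*Autonomous unpublished manuscript*

The exchange interaction of two localized electrons with spin-orbit coupling is usually written as a Heisenberg coupling of rotated spins. We show that Coulomb correlations during tunneling destroy this form, and find the large-distance asymptotics of the anisotropy that no rotation of the spins can remove. In a quantum well, this anisotropy tends to a finite fraction of the exchange constant at large distances; the fraction is obtained in closed form to all orders in the spin-orbit coupling. For a weak spin-orbit field of any symmetry, the anisotropy is found at an arbitrary angle of spin rotation. For donors in bulk zinc-blende crystals, it appears in the second order and exists even along [100], where the Dzyaloshinskii-Moriya interaction vanishes. The effect splits the triplet of the pair in zero magnetic field and limits the accuracy of exchange gates.

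**Introduction**

Exchange is the interaction on which most spin-based quantum processors rely [1]. Kavokin [2] showed that in a structure without an inversion center it takes the form

$$\hat H_{ex}=2J\,\vec S'_A\cdot\vec S'_B \qquad (1)$$

where the primed spins are turned about a common axis, in opposite senses, through the angle $\gamma/2$. Eq.(1) contains the Dzyaloshinskii-Moriya term, but its spectrum is still a singlet and a degenerate triplet. This hidden symmetry is familiar from magnetic insulators [3].

Gor'kov and Krotkov [4] replaced the Heitler-London approximation of Ref. [2] with the asymptotically exact median-plane method [5]. They found that $\gamma$ is proportional to the distance $R$ between the centers, and retained Eq.(1). For spin-orbit terms linear in the wave vector, Eq.(1) was later put forward as universal [6] and confirmed through the second order [7]. It remains the working model for spin qubits [8].

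Departures from Eq.(1) are known in particular situations. Gangadharaiah, Sun and Starykh [9] found a fourth-order spin coupling of the van der Waals type, which needs no overlap. Tserkovnyak and Kindermann [10] showed that in a Wigner crystal with weak spin-orbit coupling two classical exchange paths rotate the spins differently, and so produce a true anisotropy. They also noted that averaging over the passing point may make it biaxial. Hetényi, Bosco and Loss [11] obtained a second-order triplet splitting from cubic terms in a one-dimensional model of hole dots. To our knowledge, the corresponding anisotropy of the exchange between two distant centers, the problem of Refs. [2,4], has not been calculated.

Here we calculate it. Up to a constant, Eq.(1) is replaced by

$$\hat H_{ex}=2\sum_{\mu=1}^{3}J_\mu S'_{A\mu}S'_{B\mu} \qquad (2)$$

with unequal $J_\mu$. The main results are Eq.(16), valid at any strength of the spin-orbit coupling, Eq.(20), valid at any angle $\gamma$, and Eq.(24) for bulk donors. They are asymptotically exact in the same sense as the Herring-Flicker formula [5]: the leading term is derived and the discarded terms are estimated.

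**Spin-orbit fields and the tails of localized states**

We put $\hbar=m=1$ and denote by $q$ the squared electron charge divided by the dielectric constant. Two identical donors A and B in $d=2$ or $3$ dimensions are described by

$$\hat H=\sum_{j=1,2}\left[\frac{k_j^2}{2}+\vec h(\vec k_j)\cdot\vec S_j-\frac q{r_{jA}}-\frac q{r_{jB}}\right]+\frac q{r_{12}}+\frac qR \qquad (3)$$

where $\vec h$ is odd in $\vec k$. Short-range central-cell potentials may be added. The axis $x$ points from A ($x=0$) to B ($x=R$), $\vec n$ is its unit vector, and $y$ stands for the $d-1$ transverse coordinates. There is no magnetic field, and states with both electrons at one center are off resonance.

In a [001] quantum well, with the axes along the two $\langle110\rangle$ directions,

$$\vec h\cdot\vec S=\alpha\,\sigma_yk_x-\beta\,\sigma_xk_y \qquad (4)$$

where $\alpha$ and $\beta$ are the sum and the difference of the Rashba and Dresselhaus constants [12]. The pure Rashba field has $\alpha=\beta$ for any direction of $x$. In a bulk zinc-blende crystal, in cubic axes and in units of the Bohr radius $a_B$,

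$$h_X=\varepsilon\,k_X(k_Y^2-k_Z^2),\qquad \varepsilon=\alpha_D\sqrt{E_B/E_g} \qquad (5)$$

with cyclic permutations. Here $E_B$ is the binding energy, $E_g$ is the band gap, and $\alpha_D\approx0.07$ in GaAs [2].

The Kramers doublet of a center forms a $2\times2$ matrix $\Psi(\vec r)$ that decays as $e^{-\kappa r}$. By time-reversal symmetry, $\Psi$ is at every point a real multiple of an SU(2) matrix. When $\vec h$ is weak, the SU(2) factor $U$ of the tail obeys $\kappa\,\partial_rU=-\vec h(i\kappa\vec r/r)\cdot\vec S\,U$, so that [4]

$$U=e^{-i\vec\Theta(\vec r)\cdot\vec S},\qquad \vec\Theta(\vec r)=\frac{r}{i\kappa}\,\vec h(i\kappa\vec r/r) \qquad (6)$$

The function $\vec\Theta$ is real, odd, and homogeneous of degree one. We write $\vec\omega=\vec\Theta(\vec n)$. At weak coupling the angle in Eq.(1) is $\gamma=\omega R$.

**Irreducible anisotropy: Qualitative consideration**

A tunneling electron explores a corridor of width $(R/\kappa)^{1/2}$, and its spin rotation depends on the path. This alone does not violate Eq.(1). An average of SU(2) matrices is proportional to an SU(2) matrix, so two independent electrons would each undergo one definite rotation.

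The electrons, however, must pass each other inside the corridor, and repulsion pushes them to opposite sides. Their rotations are therefore correlated, as in the two-path picture of Ref. [10]. The repulsion does not become ineffective as the corridor widens. The Coulomb action of a passage at the distance $\rho$ is logarithmic in $\rho$, which gives the passage a scale-free weight $\rho^{\nu}$ with $\nu=q/\kappa$. For hydrogen-like donors without spin-orbit coupling, $\nu=1$ in three dimensions and $\nu=1/2$ in two.

One thus expects

$$\hat H_{ex}=J\,(2\delta_{\mu\lambda}+C_{\mu\lambda})\,S'_{A\mu}S'_{B\lambda} \qquad (7)$$

where $C$ is the covariance of the two rotation angles, as long as this covariance is small. The derivation below confirms Eq.(7), and also covers a case where the fluctuations of the angles are large.

**Formal derivation**

Let $\Phi(\vec r_1,\vec r_2)$ be the $4\times4$ matrix of solutions with electron 1 near A and electron 2 near B. Let $\Phi'=\hat P\,\Phi(\vec r_2,\vec r_1)\hat P$, where $\hat P=\frac12+2\vec S_1\cdot\vec S_2$. The antisymmetric states are $(\Phi-\Phi'\hat P)\zeta$, with $\zeta$ a constant spinor. Green's formula in the half-space $x_1<x_2$ reduces the exchange to the flux through its boundary [4,5]:

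$$\hat H_{ex}=\hat P\hat T,\qquad \hat T=\int d^dr_1\,d^dr_2\;\delta(x_1-x_2)\,\Phi'^\dagger(v_1+v_2)\Phi \qquad (8)$$

Here $v_1$ and $v_2$ are the under-barrier speeds of the electrons.

We first evaluate Eq.(8) for two spinless particles with different dispersion laws. Near the axis, the tail of particle $j$ at the distance $x$ from its center is proportional to

$$x^{\nu_j-(d-1)/2}\exp\left(-W_jx-\frac{y\cdot B_jy}{2x}\right),\qquad \nu_j=\frac q{v_j}$$

where $B_j$ is $v_j$ times the transverse mass tensor. We take $v_j$ real and positive, but allow complex $B_j$ with a positive real part. The exponent may also contain a term linear in $y$, which cancels between the outgoing and incoming tails. The product of these two tails, multiplied by $v_j$, is

$$t_j\,[\xi(1-\xi)]^{\nu_j}\;\mathcal N\!\left(y_j;\,R\,\xi(1-\xi)B_j^{-1}\right),\qquad \xi=x/R \qquad (9)$$

where $\mathcal N(y;\Sigma)$ is the normalized Gaussian with covariance $\Sigma$. The amplitude $t_j\propto e^{-W_jR}$ refers to particle $j$ alone.

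Write $\Phi$ as the product of the one-particle functions and a slow factor $\chi$. Keeping the first derivatives of $\chi$ along the axis, we have

$$\left[v_1\partial_{x_1}-v_2\partial_{x_2}+q\left(\frac1{r_{12}}-\frac1{r_{1B}}-\frac1{r_{2A}}+\frac1R\right)\right]\chi=0 \qquad (10)$$

with $\chi=1$ at $x_1=0$ or $x_2=R$. The transverse separation $\rho=|y_1-y_2|$ matters only in $r_{12}$. The characteristic that ends at $x_1=x_2=x$ is $x_1=x-v_1t$, $x_2=x+v_2t$, with $0<t<R\tau/q$ and $\tau=\min\{\nu_1\xi,\;\nu_2(1-\xi)\}$. Integration along it gives, for $\rho\ll R$,

$$\chi=\left(\frac\rho R\right)^{\nu/2}\frac{f(\xi)}{(1-\xi)^{\nu_1}\xi^{\nu_2}},\qquad
f=\left(\frac{\nu}{4\tau}\right)^{\nu/2}\left(1-\xi+\frac\tau{\nu_1}\right)^{\nu_1}\left(\xi+\frac\tau{\nu_2}\right)^{\nu_2}e^{-\tau} \qquad (11)$$

where $\nu=2q/(v_1+v_2)$. The corresponding factor in $\Phi'^\dagger$ follows by the change $\xi\to1-\xi$. The denominators of the two factors cancel the powers in Eq.(9), and Eq.(8) becomes

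$$T=t_1t_2\,\frac Rq\,(\nu_1+\nu_2)\,R^{-\nu/2}\;I\;M_\nu\!\left(B_1^{-1}+B_2^{-1}\right) \qquad (12)$$

$$I=\int_0^1[\xi(1-\xi)]^{\nu/2}f(\xi)f(1-\xi)\,d\xi,\qquad M_\nu(\Sigma)=\int|y|^\nu\,\mathcal N(y;\Sigma)\,d^{d-1}y$$

For equal speeds the integrand of $I$ is

$$w(\xi)=\left[\xi^{3/2}(1-\xi)^{1/2}e^{-2\xi}\right]^{\nu}\quad(\xi\le\tfrac12),\qquad w(1-\xi)=w(\xi) \qquad (13)$$

Angular brackets will denote averages with this weight.

The terms dropped from Eq.(10) are the second derivatives of $\chi$ and the transverse drift. They are largest in the collision zone, whose length is $\rho\sim(R/\kappa)^{1/2}$, and give relative corrections of order $1/\kappa\rho$ and $\rho/R$. Eq.(11) fails at $\rho\lesssim1/\kappa$ and within $1/\kappa$ of a center. These regions have relative weights $(\kappa R)^{-(d-1+\nu)/2}$ and $(\kappa R)^{-1-3\nu/2}$. The relative error of Eq.(12) is therefore of order $(\kappa R)^{-1/2}$.

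For hydrogen atoms, $t_j=2Re^{-R}$ and $M_1=\sqrt\pi$. Eq.(12) then gives $T=0.818R^{5/2}e^{-2R}$, the Herring-Flicker result [5].

If the centers have a charge $Z\neq1$, the potential in Eq.(10) acquires one-particle terms. Absorbing them into the tails replaces $x^{Z\nu_j}$ by $x^{Z\nu_j}(R-x)^{(1-Z)\nu_j}e^{(1-Z)\nu_j\xi}$, which preserves the form of Eq.(9). Cases i) and ii) below therefore apply also to small quantum dots separated by a flat barrier.

i) *A quantum well with spin-orbit coupling of any strength.* Take Eq.(4) with $\alpha>0$ and $\alpha\ge|\beta|$, and let $R\to\infty$ at fixed $\alpha$, $\beta$. Write the energy of the bound doublet as $E_0=-(\kappa^2+\alpha^2)/2$. The two branches of the spectrum are

$$E_s(\vec k)=\frac{k^2}{2}+s\sqrt{\alpha^2k_x^2+\beta^2k_y^2},\qquad s=\pm1$$

For any complex vector $\vec z$ one has $|\mathrm{Re}\sqrt{\vec z\cdot\vec z}\,|\le|\mathrm{Re}\,\vec z\,|$. Hence, for real $k_x$ and $k_y$,

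$$\mathrm{Re}\,E_s(k_x\pm i\kappa,\,k_y)\ \ge\ \frac{k^2-\kappa^2}{2}-\alpha k\ \ge\ E_0$$

with equality only at $k_y=0$, $|k_x|=\alpha$. These points govern the tails. They also govern the two-electron problem, since adding the two inequalities shows that no sharing of energy between the electrons gives a slower decay.

Near these points we choose the root equal to $\alpha k_x$ at $k_y=0$, so that $s$ is the eigenvalue of $\sigma_y$. Then

$$E_s\approx\frac{k_x^2}2+s\alpha k_x+\frac{k_y^2}{2}\left(1+\frac{s\beta^2}{\alpha k_x}\right) \qquad (14)$$

Electron 1 has $k_x=i\kappa-s_1\alpha$ and electron 2 has $k_x=-i\kappa-s_2\alpha$. Both speeds equal $\kappa$, but the transverse masses are complex and depend on the spin:

$$\frac\kappa{B_1}=1-\frac{\beta^2}{\alpha(\alpha-is_1\kappa)}=g\,e^{-is_1\vartheta},\qquad \frac\kappa{B_2}=g\,e^{+is_2\vartheta},\qquad \tan\vartheta=\frac{\kappa\beta^2}{\alpha(\kappa^2+\alpha^2-\beta^2)} \qquad (15)$$

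where $g>0$ and $0\le\vartheta<\pi/2$.

The eigenvectors of the branches differ from those of $\sigma_y$ by terms of order $k_y/\kappa\sim1/\kappa\rho$. In the basis of the branches, the Coulomb potential $V$ acquires spin-dependent terms of order $\nabla V/\kappa$, whose integral across the collision is also of order $1/\kappa\rho$. To leading order, then, $\hat T$ is diagonal in $s_1$ and $s_2$, and each of its elements is given by Eq.(12).

Along the axis, each tail is $e^{-i\alpha\sigma_yx}$ times a real multiple of a constant SU(2) matrix. We remove the constant matrices by the choice of basis in the two doublets. This gives $t_1=te^{-is_1\theta_0}$ and $t_2=te^{is_2\theta_0}$, with $t$ real and $\theta_0=\alpha R+\text{const}$.

In one transverse dimension, $M_\nu(\Sigma)\propto\Sigma^{\nu/2}$. The sum $\kappa(B_1^{-1}+B_2^{-1})$ equals $2g\cos\vartheta$ for parallel spins and $2ge^{-is_1\vartheta}$ for antiparallel spins. Thus

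$$T_{++}=T_{--}=J_\parallel,\qquad T_{+-}=T_{-+}^*=J_\perp e^{-i\gamma},\qquad \gamma=2\theta_0+\nu\vartheta/2$$

The phase $\gamma$ is removed by opposite rotations of the spins about $y$. The operator $\hat P\hat T$ then takes the form of Eq.(2), with $J_y=J_\parallel$, $J_x=J_z=J_\perp$, and

$$\boxed{\ \frac{J_\parallel}{J_\perp}=(\cos\vartheta)^{\nu/2}\ }\qquad (16)$$

For the pure Rashba field, and for the pure linear Dresselhaus field, which is equivalent to it, this reads

$$\frac{J_\parallel}{J_\perp}=\left(1+\frac{\alpha^2}{\kappa^2}\right)^{-\nu/4} \qquad (17)$$

Eq.(1) thus fails in the leading term of the large-distance expansion. The anisotropy is of the easy-plane type, and depends on the centers only through $\kappa$. It vanishes at $\beta=0$, as it must, since Eq.(4) can then be removed by a unitary transformation.

ii) *A weak field of any symmetry, at any angle $\gamma$.* Now let $\kappa R\to\infty$ at fixed $\gamma=\omega R$, so that $h/\kappa^2\sim1/\kappa R$. By Eq.(6), the spin factor of $\Psi_B^\dagger\Psi_A$ is

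$$U(\vec r)=e^{-i\vec\Theta(\vec R-\vec r)\cdot\vec S}\,e^{-i\vec\Theta(\vec r)\cdot\vec S}\equiv G\,e^{-i\vec\phi(\vec r)\cdot\vec S}\,G,\qquad G=e^{-iR\vec\omega\cdot\vec S/2}$$

Electron 1 contributes $U(\vec r_1)$ to Eq.(8), and electron 2 contributes $U^\dagger(\vec r_2)$.

This matrix is the rotation along a broken line, whose slope $y'(x')$ is $y/x$ before the point $\vec r$ and $-y/(R-x)$ after it. Introduce $\vec e=\vec\omega/\omega$, and let $\omega\vec u_i$ be the part of $\partial\vec\Theta/\partial y_i$, taken at $\vec n$, that is perpendicular to $\vec e$. The parallel part drops out because the slope integrates to zero. To first order in $y$,

$$\vec\phi=\omega\sum_i\int_0^Rdx'\,y_i'(x')\left[\vec u_i\cos\omega\!\left(x'-\tfrac R2\right)-(\vec e\times\vec u_i)\sin\omega\!\left(x'-\tfrac R2\right)\right]$$

With $\eta=2\xi-1$ and $\theta=\gamma/2$, the integral gives

$$\vec\phi=\sum_i\frac{4y_i}{R(1-\eta^2)}\Big[(\sin\theta\eta-\eta\sin\theta)\,\vec u_i+(\cos\theta\eta-\cos\theta)\,\vec e\times\vec u_i\Big] \qquad (18)$$

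This angle is of order $(\kappa R)^{-1/2}$.

The remaining spin dependence is smaller. Spin enters Eqs.(8) and (10) through corrections to the velocities of relative order $1/\kappa R$, and the variation of $\ln\chi$ along a characteristic is of order $\ln\kappa R$. Terms with one spin operator are therefore of order $\ln(\kappa R)/\kappa R$. By time-reversal symmetry they are rotations, and so only add to $\vec\phi$. The same holds for the corrections to Eqs.(6) and (18). Terms with both spin operators are of the order of the square of this quantity.

We may therefore average $U(\vec r_1)\otimes U^\dagger(\vec r_2)$ with the spinless weight. This gives

$$\hat T\propto(G\otimes G^\dagger)\,(1+C_{\mu\lambda}S_{1\mu}S_{2\lambda})\,(G\otimes G^\dagger) \qquad (19)$$

where $C_{\mu\lambda}$ is the covariance of $\phi_\mu(\vec r_1)$ and $\phi_\lambda(\vec r_2)$, and the small mean rotation has been absorbed into $G$.

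In the product $\hat P\hat T$, moving $\hat P$ through $G\otimes G^\dagger$ inverts that factor, which produces the primed spins. The traceless part of the symmetric tensor $C$ gives an operator that acts only within the triplet, and is unchanged by $\hat P$. The trace of $C$ only renormalizes $J$. This establishes Eq.(7).

At given $\xi$, the transverse weight is $|y_1-y_2|^\nu\exp[-(y_1^2+y_2^2)/2\sigma^2]$, with $\sigma^2=R(1-\eta^2)/4\kappa$. The vectors $(y_1\pm y_2)/\sqrt2$ are independent. Their mean squares are $(d-1)\sigma^2$ and $(d-1+\nu)\sigma^2$ respectively, so that

$$\overline{y_{1i}\,y_{2k}}=-\frac{\nu\sigma^2}{2(d-1)}\,\delta_{ik}$$

We insert Eq.(18) and average over $\xi$. The cross term is odd in $\eta$ and vanishes, leaving

$$\boxed{\ C=-\frac{2\nu}{(d-1)\kappa R}\sum_i\Big[F_1\,\vec u_i\otimes\vec u_i+F_2\,(\vec e\times\vec u_i)\otimes(\vec e\times\vec u_i)\Big]\ }\qquad (20)$$

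$$F_1=\left\langle\frac{(\sin\theta\eta-\eta\sin\theta)^2}{1-\eta^2}\right\rangle,\qquad F_2=\left\langle\frac{(\cos\theta\eta-\cos\theta)^2}{1-\eta^2}\right\rangle$$

The error is of order $(\kappa R)^{-3/2}$, up to logarithms. For the Rashba field, $\vec e=\hat y$, $\vec u=-\hat x$ and $\gamma=2\alpha R$, and all three constants differ:

$$J_y:J_x:J_z=1:\left(1-\frac{\nu F_1}{\kappa R}\right):\left(1-\frac{\nu F_2}{\kappa R}\right) \qquad (21)$$

At small $\gamma$ one has $F_2\approx\gamma^4\langle1-\eta^2\rangle/64$ and $F_1\propto\gamma^6$. The leading term is then a fourth-order ferromagnetic Ising coupling along the structure axis, with the same order and sign as in Ref. [10].

iii) *Donors in a bulk zinc-blende crystal.* Here $\gamma$ is usually very small, and the second order in $\varepsilon$ is needed. We put $q=\kappa=1$, so that $\vec\Theta=-\vec h(\vec r)/r^2$.

In the second order, the only terms of $\hat T$ that can split the triplet contain $\vec S_1$ once and $\vec S_2$ once. To find them we may replace the spins by numerical vectors $\vec s_1$, $\vec s_2$. Choosing these imaginary makes the speeds real, so Eq.(12) applies. Eq.(19) then holds with

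$$C_{\mu\lambda}=\left.\frac{\partial^2\ln T}{\partial s_{1\mu}\,\partial s_{2\lambda}}\right|_{\vec s_1=\vec s_2=0}$$

The amplitudes $t_1$ and $t_2$ drop out of this derivative.

The tails decay with the exponent $\kappa r\pm i\vec\Theta\cdot\vec s_j$, the upper sign referring to electron 1. The inverse speed is the derivative of the decay rate with respect to $\kappa^2/2$, and $\vec\Theta\propto\kappa^2$. The matrix $B_j$ is the transverse Hessian of the exponent.

Since $\vec\Theta$ is $r$ times a spherical harmonic of order three, the trace of its Hessian at $\vec n$ is $-10\,\vec\omega$. Denote the traceless part of the transverse Hessian by $\vec\Theta_{ik}$. Then $\nu_j=1+p_j$ and $B_j=1+b_j+\tilde B_j$, with

$$p_j=\pm2i\,\vec\omega\cdot\vec s_j,\qquad b_j=\mp5i\,\vec\omega\cdot\vec s_j,\qquad (\tilde B_j)_{ik}=\pm i\,\vec\Theta_{ik}\cdot\vec s_j \qquad (22)$$

Put $b=(b_1+b_2)/2$ and $\tilde B=(\tilde B_1+\tilde B_2)/2$. Below we drop terms quadratic in a single $\vec s_j$. Integration in polar coordinates gives

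$$\ln M_\nu=\frac\nu2\ln[4(1-b)]+\ln\Gamma\!\left(1+\frac\nu2\right)-\frac1{32}\,\mathrm{tr}\,\tilde B^2,\qquad \nu=1+\frac{p_1+p_2+p_1p_2}2$$

The bilinear part of $\ln T$ is therefore

$$\left(c_0-\tfrac14\ln R\right)p_1p_2-\tfrac18\,(p_1b_2+p_2b_1+b_1b_2)-\tfrac1{64}\,\mathrm{tr}\,\tilde B_1\tilde B_2 \qquad (23)$$

where $c_0$ is the coefficient of $p_1p_2$ in $\ln[(\nu_1+\nu_2)\,2^\nu\,\Gamma(1+\nu/2)\,I]$.

To find $c_0$, write $\nu_{1,2}=\nu/(1\pm\delta)$, so that $\delta^2\to-p_1p_2/2$. At $\delta=0$, the first two derivatives of $\ln I$ with respect to $\nu$ are the mean and the variance of $\ell=\ln[\xi^{3/2}(1-\xi)^{1/2}e^{-2\xi}]$. At $\nu=1$ and $\xi<(1-|\delta|)/2$, Eq.(11) gives

$$\ln[f(\xi)f(1-\xi)]=\ln\xi-2\xi+\delta^2\left(2\ln2\xi-\tfrac32-2\xi\right)+O(\delta^4)$$

The two branches of $f$ join with two continuous derivatives, so the neighborhood of $\xi=1/2$ adds nothing in this order. Collecting the terms, with averages taken over $\xi<1/2$ and with $\psi$ the digamma function,

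$$c_0=\frac{1+\ln2}2+\frac{\psi(3/2)}4+\frac{\psi'(3/2)}{16}+\frac{\langle\ell\rangle}2+\frac{\langle\ell^2\rangle-\langle\ell\rangle^2}4-\langle\ln2\xi-\xi\rangle$$

Expanding $(1-\xi)^{1/2}e^{-2\xi}$ in powers of $\xi$ and integrating term by term, we find $\langle\xi\rangle=0.323$, $\langle\ln2\xi\rangle=-0.527$, $\langle\ell\rangle=-2.679$ and $\langle\ell^2\rangle-\langle\ell\rangle^2=0.186$. Hence $c_0\approx0.471$. Substitution of Eq.(22) into Eq.(23) yields

$$\boxed{\ C=-\left(\ln\frac R{a_B}-c\right)\vec\omega\otimes\vec\omega-\frac1{64}\sum_{ik}\vec\Theta_{ik}\otimes\vec\Theta_{ik}\ }\qquad c=4c_0-\tfrac58\approx1.26 \qquad (24)$$

The remainder is of order $\varepsilon^2(a_B/R)^{1/2}$, up to logarithms. For a field linear in $\vec k$, the quantities $p_j$, $b_j$ and $\tilde B_j$ all vanish. The second-order anisotropy is then zero, in agreement with Ref. [7].

**Estimation of the interaction strength**

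The following are the leading asymptotic values. Their relative corrections, of order $(\kappa R)^{-1/2}$, are not small at practical distances.

1) *Rashba field, $\nu=1/2$, $\gamma=\pi$.* Here $F_1\approx0.04$ and $F_2\approx0.72$. At $\kappa R=10$, Eq.(21) puts $J_z$ about 4% below $J_y$.

2) *Strong Rashba field, $\nu=1/2$, $\alpha=\kappa$.* Eq.(17) gives $J_\parallel/J_\perp=2^{-1/8}\approx0.92$. At weak coupling, Eq.(17) exceeds the term of Eq.(21) when $\alpha^2R\gg\kappa$.

3) *Bulk donors along [100].* Here $\vec\omega=0$, and Refs. [2,4] predict a strictly isotropic exchange. However, $\vec\Theta_{YY}=-\vec\Theta_{ZZ}=-2\varepsilon\vec n$, so that

$$C=-\frac{\varepsilon^2}8\,\vec n\otimes\vec n$$

4) *Bulk donors along [110].* Let $\vec e$ be the unit vector along $[1\bar10]$ and $\hat Z$ the one along [001]. Then $\omega=\varepsilon/2$, and

$$C=-\varepsilon^2\left[\left(\frac{\ln(R/a_B)-c}4+\frac1{128}\right)\vec e\otimes\vec e+\frac18\,\hat Z\otimes\hat Z\right]$$

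Along [111], both $\vec\omega$ and $\vec\Theta_{ik}$ vanish, and so does Eq.(24).

**Experimental consequences: Fine structure of the triplet**

In Eq.(2), the triplet state with zero spin projection on the axis $\mu$ has the energy $\frac12\sum_\lambda J_\lambda-J_\mu$. The differences $J_\mu-J_\lambda$ are thus zero-field splittings, accessible to magnetic resonance of a single pair. We know of no measurement in the regime considered here.

In bulk GaAs, $\varepsilon\approx0.004$, and the splittings are only $10^{-6}$ to $10^{-5}$ of $J$. Eq.(1) is then an excellent approximation for the theory of spin relaxation, and Eq.(24) gives its accuracy. The effect should be sought in quantum wells where $\gamma$ is of order unity.

Two other contributions must be added in a comparison with experiment. One comes from interband corrections to the Coulomb interaction [13], which lie outside Eq.(3). The other comes from couplings that need no overlap, namely the magnetic dipole and van der Waals terms [9]. These fall off as powers of $R$, and so exceed every exchange term at sufficiently large distances. For a weak Rashba field, the van der Waals term is of order $E_B(\alpha/\kappa)^4(\kappa R)^{-6}$. At small $\gamma$, the ratio of the splitting from Eq.(21) to this term is $(\kappa R)^9J/E_B$, apart from a numerical factor. The exchange contribution therefore prevails while $J/E_B\gg(\kappa R)^{-9}$.

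**Implications for quantum computers**

The anisotropy contained in Eq.(1) can be removed by redefining the qubits, which underlies several schemes for accurate exchange gates [14]. The anisotropy found here cannot be removed in this way.

Consider a single exchange pulse with fixed ratios of the $J_\mu$, timed to perform a swap. In the primed frames, the gate is $\exp(-i\sum_\mu c_\mu\sigma_{A\mu}\sigma_{B\mu})$, with $c_\mu=\pi J_\mu/4\bar J$ and $\bar J$ the mean of the $J_\mu$. The operators $\sigma_{A\mu}\sigma_{B\mu}$ are orthogonal to all one-qubit generators, and the swap maps one-qubit generators into each other. Rotations before and after the pulse therefore cannot reduce the error in the leading order. The smallest entanglement infidelity is

$$p_e=\frac{\pi^2}{16}\sum_\mu\left(\frac{J_\mu}{\bar J}-1\right)^2 \qquad (25)$$

Example 1) gives $p_e\approx5\cdot10^{-4}$. A smaller error requires composite pulses or a special geometry. In a [001] well with equal Rashba and Dresselhaus constants, the anisotropy vanishes identically. For linear fields, Eq.(20) shows that at small $\gamma$ the error falls as $\gamma^8$, which favors short distances.

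**Conclusion**

The exchange of two distant localized electrons is not a rotated Heisenberg interaction, because Coulomb repulsion correlates the spin rotations of the two tunneling particles. We have obtained the resulting anisotropy in three limits. In a quantum well it tends to the finite value of Eq.(16), found to all orders in the spin-orbit coupling. At a fixed rotation angle it is of order $1/\kappa R$ and in general biaxial, Eq.(20). For bulk zinc-blende donors it is of the second order in the Dresselhaus constant and grows logarithmically with distance, Eq.(24). In each case, the ratios of the exchange constants are fixed by the band parameters, the dielectric constant, the decay length of the bound state and the vector joining the centers.
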